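\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}

\title[Sphere theorems]{Spectral Sphere Theorems without Curvature Assumptions}
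\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse spectral problem, round sphere, eigenvalue inequality,
diffusion generator, carr\'e du champ}
\subjclass[2020]{58J53, 58J50, 35P15, 60J60}

\begin{document}

\begin{abstract}
The problem of Berger and Tanno asks whether the round sphere is determined by
its Laplace spectrum. We solve it, in every dimension, for manifolds whose first
eigenfunctions have vanishing third moments, for instance because they are odd
under an isometry. Only $n+2$ eigenvalues are needed in dimension $n$, and no
assumption is made on curvature, volume or topology. The result is the equality
case of a sharp eigenvalue inequality for symmetric diffusion generators, for
which we also prove stability. Among such generators the moment condition cannot
be removed. For smooth Riemannian manifolds, the problem without that condition
is not settled here.
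\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1973, Tanno \cite{Ta73} proved that a closed Riemannian manifold of dimension
$n\le 6$ with the same Laplace spectrum as the unit sphere $\Sph^n$ is isometric
to $\Sph^n$. The lowest dimensions had been treated by Berger (see \cite{BGM}).
To our knowledge, the question is still open for $n\ge7$. There is an obstacle
at each end of the spectrum:
\begin{itemize}
\item[(i)] the quadratic curvature integral supplied by the heat trace, on which
the known proofs rest, is indefinite for $n\ge7$;
\item[(ii)] for $n\ge3$, any finite part of the spectrum can be prescribed on any
closed manifold, as shown by Colin de Verdi\`ere \cite{CdV}, and even together
with the volume \cite{Lo}.
\end{itemize}

The results available in high dimension therefore use additional information.
Patodi \cite{Pa} uses the spectra on differential forms. Tanno \cite{Ta80} uses
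the whole spectrum on functions and assumes that the curvature is close to
constant. The theorem of Obata \cite{Ob} needs only the first eigenvalue, but
requires the sharp bound $\mathrm{Ric}\ge n-1$; see \cite{FGS} for its stability
among diffusion generators. We also mention the inequality of Hersch \cite{He}
for metrics on $\Sph^2$, and the work of Zelditch \cite{Ze} on Laplacians having
the multiplicities of the sphere.

In this article the additional information is a parity condition. Let $V$ be
spanned by $m\ge2$ linearly independent eigenfunctions of a diffusion generator,
with eigenvalues $\nu_1,\dots,\nu_m$. Let $\Lambda(V)$ be the smallest positive
eigenvalue that occurs in the expansion of a product of two elements of $V$. We
prove that
\begin{equation}\label{eq:intro}
  \Lambda(V)\le\frac{2}{m-1}\,(\nu_1+\dots+\nu_m),
\end{equation}
and that equality holds exactly when a basis of $V$ maps the diffusion onto a
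Brownian motion on $\Sph^{m-1}$.

The closest earlier work is that of E.~Milman \cite{Mi}. For the
Hilbert--Brunn--Minkowski operator of an origin-symmetric convex body, he found
the sharp upper bound on the first even eigenvalue and showed that it is attained
only by ellipsoids. His trial functions are squares of first eigenfunctions, and
when all the $\nu_i$ coincide, \eqref{eq:intro} is an abstract form of his
estimate. Products of eigenfunctions also appear in the work of Ros on minimal
submanifolds \cite{Ro}, in the bootstrap bounds of \cite{BH}, and in the Neumann
eigenvalue inequalities of \cite{TZ}. What we add is the case of distinct
eigenvalues and, above all, the recovery of an unknown space from equality.

The main consequences are the following.
\begin{itemize}
\item We obtain a characterization of the sphere by finitely many eigenvalues.
It is proved in Section~\ref{s:riem}.

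\begin{theorem}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, with
Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ and orthonormal
eigenfunctions $\varphi_0,\varphi_1,\dots$. Assume that $\int_Mf^3=0$ for every
$f$ in the span of $\varphi_1,\dots,\varphi_{n+1}$. Then
\[
  \lambda_{n+2}\le\frac2n\,(\lambda_1+\dots+\lambda_{n+1}),
\]
with equality if and only if $M$ is a round sphere. In particular, if
$\lambda_1,\dots,\lambda_{n+2}$ are those of $\Sph^n$, then $M$ is isometric to
$\Sph^n$.
\end{theorem}

The hypothesis holds when $\varphi_1,\dots,\varphi_{n+1}$ are odd under some
isometry. This is the case, for example, for all antipodally invariant metrics in
a $C^0$-neighbourhood of the round one.

\item For double covers no hypothesis on eigenfunctions is needed. We get a sharp
inequality between the first eigenvalue of a closed manifold and the new
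eigenvalues of a double cover, with equality only for real projective space
(Corollary~\ref{cor:cover}). Thus the flexibility in (ii) fails if one tries to
prescribe the even and odd spectra separately.

\item The characterization is stable, with explicit constants
(Theorem~\ref{thm:stab}).

\item A diffusion generator isospectral to $\Sph^n$ is isomorphic to the
spherical Laplacian if and only if its first eigenfunctions have vanishing third
moments (Theorem~\ref{thm:iso}). This condition is not automatic
(Example~\ref{ex:hemi}).
\end{itemize}

We stress that we do not settle the problem of Berger and Tanno in full.
Theorem~\ref{thm:main} shows that it is equivalent to the vanishing of
$\int_Mf^3$ for the first eigenfunctions of a manifold isospectral to $\Sph^n$.
By Example~\ref{ex:hemi}, a proof of this would have to use more than the
diffusion property.

\section{Main Results}

\subsection{General principle}

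Let $(E,\mu)$ be a probability space, and let $(\cE,\cD)$ be a symmetric
Dirichlet form on the real space $L^2(E,\mu)$, with $1\in\cD$ and generator
$\LL$. We assume that $\cE(f,g)=\int\Gamma(f,g)\dmu$ for a carr\'e du champ
$\Gamma$ with the diffusion property. That is, writing $\cA=\cD\cap L^\infty$,
for $F\in\cA^k$, $\phi\in C^1(\R^k)$ and $g\in\cD$ we have $\phi(F)\in\cA$ and
\[
  \Gamma(\phi(F),g)=\sum_{i=1}^k\partial_i\phi(F)\,\Gamma(F_i,g).
\]
See \cite{BGL,BoHi} for this formalism. In particular, for $f,g,u\in\cA$,
\begin{equation}\label{eq:gamma}
  2\int u\,\Gamma(f,g)\dmu=\cE(f,gu)+\cE(g,fu)-\cE(fg,u).
\end{equation}
Hence $2\Gamma(f,g)=\LL(fg)-f\LL g-g\LL f$ whenever $f$, $g$ and $fg$ are bounded
and in the domain of $\LL$.

We also assume that $-\LL$ has discrete spectrum
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, with an orthonormal basis of
bounded eigenfunctions $\varphi_0=1,\varphi_1,\dots$. Closed connected weighted
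manifolds are examples, and so are bounded Lipschitz domains with the Neumann
condition. We abbreviate $\cE(f,f)$ to $\cE(f)$, and likewise for other bilinear
forms.

For $\Lambda>0$, set
\[
  Q_\Lambda(f,g)=\cE(f,g)-\Lambda\Cov(f,g)
  =\sum_{k\ge1}(\lambda_k-\Lambda)
  \langle f,\varphi_k\rangle\langle g,\varphi_k\rangle .
\]
Let $\cD_\Lambda$ be the space of $f\in\cD$ that are orthogonal to all
$\varphi_k$ with $0<\lambda_k<\Lambda$. For $f\in\cD_\Lambda$ we have
$Q_\Lambda(f)\ge0$, with equality only if $f-\int f\dmu\in\Ker(\LL+\Lambda)$.
Moreover, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
  |Q_\Lambda(f,u)|\le Q_\Lambda(f)^{1/2}\,\cE(u)^{1/2},
  \qquad f\in\cD_\Lambda,\ u\in\cD.
\end{equation}

From now on, $V$ denotes the span of $m\ge2$ linearly independent eigenfunctions
of $-\LL$. Their eigenvalues are $\nu_1,\dots,\nu_m$, and
$\bar\nu=(\nu_1+\dots+\nu_m)/m$. A basis of $V$ is written as a column vector
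$X=(X_1,\dots,X_m)^T$, and $\|\cdot\|$ is the Hilbert--Schmidt norm of a matrix.

\begin{theorem}\label{thm:principle}
There is a basis $X$ of $V$ such that
\begin{equation}\label{eq:lewis}
  \int|X|^2XX^T\dmu=\frac1m I .
\end{equation}
For such a basis, the matrix $C=\int XX^T\dmu$ satisfies $\|C\|^2\le1/m$, and for
every $\Lambda>0$,
\begin{equation}\label{eq:defect}
  2\bar\nu-\frac{m-1}{m}\Lambda
  =\frac12\cE(|X|^2)+\sum_{i,j}Q_\Lambda(X_iX_j)
  +\Lambda\Big(\frac1m-\|C\|^2\Big).
\end{equation}
Consequently, if $fg\in\cD_\Lambda$ for all $f,g\in V$, then
$\Lambda\le\frac{2m}{m-1}\bar\nu$.
\end{theorem}

\begin{proof}
A basis satisfying \eqref{eq:lewis} is a Lewis basis of $V\subset L^4$
\cite{Lew}. We recall its construction. The set of $X\in V^m$ with
$\int|X|^4\dmu\le1$ is a compact neighbourhood of $0$. Choose in it an $X$ whose
determinant, relative to a fixed basis of $V$, is maximal. Then $X$ is a basis
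and $\int|X|^4\dmu=1$. By homogeneity, for every matrix $B$ and small $t$,
\[
  \det(I+tB)\le\Big(\int|(I+tB)X|^4\dmu\Big)^{m/4}.
\]
Differentiation at $t=0$ gives $\tr B=m\int|X|^2\langle BX,X\rangle\dmu$, which
is \eqref{eq:lewis}. The bound on $C$ follows from
\[
  \|C\|^2=\int\langle CX,X\rangle\dmu
  \le\Big(\int|X|^2|CX|^2\dmu\Big)^{1/2}=\frac{\|C\|}{\sqrt m}.
\]

Now let $X$ be any basis of $V$. Write $-\LL X=AX$, where $A$ is a constant
matrix with $\tr A=m\bar\nu$, and let $G=(\Gamma(X_i,X_j))_{i,j}$. The diffusion
property gives
\begin{align*}
  \sum_{i,j}\Gamma(X_iX_j)&=2|X|^2\tr G+2\langle GX,X\rangle,\\
  \sum_i\Gamma(X_i,|X|^2X_i)&=|X|^2\tr G+2\langle GX,X\rangle,\\
  \Gamma(|X|^2)&=4\langle GX,X\rangle.
\end{align*}
The integral of the second line equals $\int|X|^2\langle AX,X\rangle\dmu$.
Therefore
\begin{equation}\label{eq:energy}
  \sum_{i,j}\cE(X_iX_j)=2\int|X|^2\langle AX,X\rangle\dmu-\frac12\cE(|X|^2).
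\end{equation}
On the other hand,
\begin{equation}\label{eq:variance}
  \sum_{i,j}\Var(X_iX_j)=\int|X|^4\dmu-\|C\|^2.
\end{equation}
Under \eqref{eq:lewis}, the integrals in \eqref{eq:energy} and
\eqref{eq:variance} are $\bar\nu$ and $1$ respectively, which proves
\eqref{eq:defect}. If all products lie in $\cD_\Lambda$, every term on the right
of \eqref{eq:defect} is nonnegative.
\end{proof}

\subsection{The square gap of a family of eigenfunctions}

The best $\Lambda$ allowed in Theorem~\ref{thm:principle} is the following.

\begin{definition}
The \emph{square gap} $\Lambda(V)$ is the smallest positive eigenvalue of $-\LL$
whose eigenspace is not orthogonal to all the products $fg$ with $f,g\in V$.
\end{definition}

Theorem~\ref{thm:principle} shows that such an eigenvalue exists and satisfies
\eqref{eq:intro}. We shall use two lower bounds for it. By an \emph{involution}
we mean a measure preserving map $\sigma:E\to E$ with $\sigma^2=\mathrm{id}$ such
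that $f\mapsto f\circ\sigma$ preserves $\cD$ and $\cE$. Each eigenspace then
splits into an even and an odd part.

\begin{lemma}\label{lem:gap}\hfill
\begin{enumerate}[(i)]
\item If $V$ is spanned by $\varphi_1,\dots,\varphi_m$ and $\int f^3\dmu=0$ for
all $f\in V$, then $\Lambda(V)\ge\lambda_{m+1}$.
\item If $V$ consists of functions that are odd under an involution, then
$\Lambda(V)\ge\lambda_1^+$, the first positive eigenvalue on even functions.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), polarization gives $\int fgh\dmu=0$ for $f,g,h\in V$, so $fg$ is
orthogonal to $\varphi_1,\dots,\varphi_m$. In case (ii), $fg$ is even, whereas
the eigenfunctions with eigenvalue in $(0,\lambda_1^+)$ are odd.
\end{proof}

\begin{remark}[Connection with Markov chaos]
Applying a quadratic form of known sign to the square of an eigenfunction, and
evaluating it through the diffusion property, is a technique of Azmoodeh, Campese
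and Poly \cite{ACP}; see also Ledoux \cite{Led}. In \cite{ACP} the square has no
spectrum above a given level. Here it has none between zero and a given level.
\end{remark}

\section{Sphere Theorems for Diffusion Generators}

We denote by $\omega_n$ the uniform probability measure on $\Sph^n$. Recall that,
for $\phi\in C^\infty(\R^{n+1})$ and $|x|=1$,
\[
  \Delta_{\Sph^n}\phi(x)
  =\tr\big((I-xx^T)\nabla^2\phi(x)\big)-n\langle x,\nabla\phi(x)\rangle .
\]
The first two positive eigenvalues of $-\Delta_{\Sph^n}$ are $n$, with
multiplicity $n+1$, and $2(n+1)$.

\subsection{The case of equality}

\begin{theorem}\label{thm:equality}
Set $\kappa=\bar\nu/(m-1)$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item Equality holds in \eqref{eq:intro}, that is, $\Lambda(V)=2m\kappa$.
\item All the $\nu_i$ are equal, and $V$ has a basis $X$ such that, almost
everywhere,
\begin{equation}\label{eq:metric}
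  |X|=1,\qquad \Gamma(X_i,X_j)=\kappa\,(\delta_{ij}-X_iX_j).
\end{equation}
\end{enumerate}
In that case $X$ has law $\omega_{m-1}$, and for every $\phi\in C^\infty(\R^m)$,
\begin{equation}\label{eq:intertwine}
  \LL\,\phi(X)=\kappa\,(\Delta_{\Sph^{m-1}}\phi)(X).
\end{equation}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take $X$ as in Theorem~\ref{thm:principle}, with $A$ and
$G$ as in its proof, and let $\Lambda=2m\kappa$. The left side of
\eqref{eq:defect} vanishes, hence so does every term on the right.

Since $\cE(|X|^2)=0$ and $\lambda_1>0$, the function $|X|$ is constant. By
\eqref{eq:lewis}, $|X|=1$ and $C=I/m$. Since $Q_\Lambda(X_iX_j)=0$, we have
$\LL(XX^T)=-2m\kappa\,(XX^T-I/m)$. It follows that
\begin{equation}\label{eq:G}
  2G=2\kappa I-2m\kappa\,XX^T+(AX)X^T+X(AX)^T .
\end{equation}
The $i$th entry of $2GX$ is $\Gamma(X_i,|X|^2)=0$. Applying \eqref{eq:G} to the
unit vector $X$ therefore gives
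\[
  0=-2\bar\nu X+AX+\langle AX,X\rangle X .
\]
Taking the scalar product with $X$, we find $\langle AX,X\rangle=\bar\nu$, and so
$AX=\bar\nu X$. The $X_i$ are linearly independent, hence $A=\bar\nu I$.
Substituting this into \eqref{eq:G} yields $G=\kappa(I-XX^T)$.

(ii)$\Rightarrow$(i). For $u\in\cA$, the diffusion property gives
\begin{align*}
  \cE(\phi(X),u)
  &=\sum_i\cE\big(X_i,u\,\partial_i\phi(X)\big)
    -\int u\,\tr\big(G\,\nabla^2\phi(X)\big)\dmu\\
  &=-\kappa\int u\,(\Delta_{\Sph^{m-1}}\phi)(X)\dmu .
\end{align*}
As $\cA$ is dense in $\cD$, this proves \eqref{eq:intertwine}. The choice $u=1$
shows that every spherical harmonic of positive degree has mean zero under the
law of $X$, so this law is $\omega_{m-1}$. Finally, the functions
$x_ix_j-\delta_{ij}/m$ are spherical harmonics of degree two. Thus
\eqref{eq:intertwine} gives $\Lambda(V)=2m\kappa$.
\end{proof}

\subsection{Stability}

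When the eigenvalues coincide, near equality forces the law of $X$ to be nearly
uniform. As in \cite{ACP}, we identify the law through a differential equation
for its characteristic function.

\begin{theorem}\label{thm:stab}
Let $m=n+1$ and $V\subset\Ker(\LL+n)$. Assume that
$\Lambda(V)\ge2m(1-\varepsilon)$ with $0\le\varepsilon\le1/6$. If $X$ is a basis
of $V$ with $\int XX^T\dmu=I/m$, then for all $\xi\in\R^m$,
\[
  \Big|\int e^{\mi\langle\xi,X\rangle}\dmu
  -\int_{\Sph^n}e^{\mi\langle\xi,x\rangle}\,\mathrm d\omega_n(x)\Big|
  \le\frac12\sqrt{m\varepsilon}\;|\xi|^2 .
\]
\end{theorem}

\begin{proof}
Put $\Lambda=2m(1-\varepsilon)$, so that $\Lambda\ge5m/3$. Put $v=\Var(|X|^2)$,
so that $\int|X|^4\dmu=1+v$. Since $\cE(|X|^2)\ge\Lambda v$, formulas
\eqref{eq:energy} and \eqref{eq:variance} give
\[
  \sum_{i,j}Q_\Lambda(X_iX_j)
  \le 2n-\frac nm\Lambda+\Big(2n-\frac32\Lambda\Big)v\le2n\varepsilon .
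\]
Fix a unit vector $a$, and let $f=\langle a,X\rangle$ and $g=f^2-1/m$. Because
$Q_\Lambda^{1/2}$ is a seminorm on $\cD_\Lambda$ and $\sum_{i,j}a_i^2a_j^2=1$, we
get $Q_\Lambda(g)\le2n\varepsilon$. Moreover,
\[
  \Lambda\int g^2\dmu\le\cE(f^2)=\frac43\,\cE(f,f^3)
  =\frac{4n}3\Big(\int g^2\dmu+\frac1{m^2}\Big),
\]
whence $\int g^2\dmu\le4/m^2$.

For $t>0$, let $u=e^{\mi tf}$ and $\psi(t)=\int u\dmu$. We extend all forms by
complex bilinearity. From $\cE(f,u)=n\int fu\dmu$ we obtain
$\int u\,\Gamma(f)\dmu=-n\psi'(t)/t$. Together with \eqref{eq:gamma}, this yields
\begin{align*}
  r(t):=\psi''(t)+\frac nt\psi'(t)+\psi(t)
  &=\int u\,\big(1-f^2-\Gamma(f)\big)\dmu\\
  &=\frac12\cE(g,u)-m\int gu\dmu\\
  &=\frac12Q_\Lambda(g,u)-m\varepsilon\int g\,(u-1)\dmu .
\end{align*}
We have $\cE(u,\bar u)=t^2n/m$ and $\int|u-1|^2\dmu\le t^2/m$. Hence, by
\eqref{eq:CS},
\[
  |r(t)|\le\frac{t}{\sqrt m}\Big(n\sqrt{\varepsilon/2}+2\varepsilon\Big)
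  \le t\sqrt{m\varepsilon}.
\]

The same computation on $\Sph^n$, with $\varepsilon=0$, shows that the
characteristic function $\psi_0$ of $\langle a,x\rangle$ under $\omega_n$ solves
the equation with $r=0$. Let $D=\psi-\psi_0$ and $Z=|D|^2+|D'|^2$. Both laws are
centered, so $Z(0)=0$. For $t>0$,
\[
  Z'=-\frac{2n}t|D'|^2+2\operatorname{Re}\big(\overline{D'}\,r\big)
  \le2|r|\sqrt Z .
\]
Therefore $|D(t)|\le\int_0^t|r(s)|\,\mathrm ds\le\frac12\sqrt{m\varepsilon}\,t^2$,
which is the claim for $\xi=ta$.
\end{proof}

\subsection{Isospectral generators}

\begin{theorem}\label{thm:iso}
Assume that $-\LL$ and $-\Delta_{\Sph^n}$ have the same eigenvalues, with the
same multiplicities. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\int f^3\dmu=0$ for every $f\in\Ker(\LL+n)$.
\item There is a map $X:E\to\Sph^n$ with law $\omega_n$ such that
$\phi\mapsto\phi(X)$ is a unitary operator from $L^2(\omega_n)$ onto $L^2(\mu)$
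which intertwines $\Delta_{\Sph^n}$ and $\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $V=\Ker(\LL+n)$. Lemma~\ref{lem:gap} gives
$\Lambda(V)\ge2(n+1)$, so equality holds in \eqref{eq:intro}.
Theorem~\ref{thm:equality} applies with $\kappa=1$. The isometry
$\phi\mapsto\phi(X)$ maps each eigenspace of $\Delta_{\Sph^n}$ into the
corresponding eigenspace of $\LL$. The dimensions agree, so it is onto.

Conversely, under (ii) the first eigenfunctions are of the form
$\langle a,X\rangle$, and their laws are symmetric.
\end{proof}

The next example, based on the classical splitting into Neumann and Dirichlet
eigenfunctions, shows that (i) does not follow from isospectrality.

\begin{example}\label{ex:hemi}
Fix $0<\tau<1$. Let $w=1+\tau$ on the hemisphere $\{x_1>0\}$ of $\Sph^n$, and
$w=1-\tau$ on $\{x_1<0\}$. Take $\mu=w\,\omega_n$, $\cD=H^1(\Sph^n)$ and
$\Gamma(f)=|\nabla f|^2$. Let $Y$ be a spherical harmonic with eigenvalue
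$\lambda$.

If $Y$ is even in $x_1$, it satisfies the Neumann condition on each hemisphere.
It is then an eigenfunction of $-\LL$ with eigenvalue $\lambda$. If $Y$ is odd in
$x_1$, then $Y/w$ is Lipschitz, and for all $u\in\cD$,
\[
  \cE(Y/w,u)=\int\langle\nabla Y,\nabla u\rangle\,\mathrm d\omega_n
  =\lambda\int (Y/w)\,u\dmu .
\]
These eigenfunctions are complete. Indeed, if $u$ is orthogonal to all of them,
then $uw$ is odd and $u$ is even in $x_1$, which forces $u=0$. Thus $\LL$ is
isospectral to $\Delta_{\Sph^n}$. However, the first eigenfunction $x_1/w$ has
third moment
\[
  \big((1+\tau)^{-2}-(1-\tau)^{-2}\big)
  \int_{\{x_1>0\}}x_1^3\,\mathrm d\omega_n\neq0 .
\]
\end{example}

\begin{remark}
In this example, $n$ of the $n+1$ first eigenfunctions are odd under the
involution $(x_1,x')\mapsto(x_1,-x')$. So it is not enough to assume oddness on a
hyperplane of the first eigenspace.
\end{remark}

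\section{Applications}

We now turn to geometric structures. On a closed connected Riemannian manifold
$M$ with a smooth positive probability density $w$, the operator
$\LL=\Delta+\langle\nabla\log w,\nabla\,\cdot\,\rangle$ fits our setting, with
$\mu=w\,\mathrm{vol}$ and $\Gamma(f)=|\nabla f|^2$.

\begin{lemma}\label{lem:round}
In this situation, let $\dim M=n\ge2$ and $m=n+1$. If equality holds in
\eqref{eq:intro}, then $w$ is constant. Moreover, $V$ has a basis $X$ such that
$\kappa^{-1/2}X$ is an isometry from $M$ onto the sphere of radius
$\kappa^{-1/2}$ in $\R^{n+1}$, where $\kappa=\bar\nu/n$.
\end{lemma}

\begin{proof}
Eigenfunctions are smooth, so \eqref{eq:metric} holds everywhere. It says that
$\kappa^{-1}\mathrm dX\,(\mathrm dX)^*$ is the orthogonal projection onto
$X^\perp$. Since $\dim M=\dim X^\perp$, the map $\kappa^{-1/2}X$ is a local
isometry into the sphere. As $M$ is compact, it is a covering. As $M$ is
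connected and the sphere is simply connected, it is an isometry. It sends $\mu$
to the uniform measure, so $w$ is constant.
\end{proof}

\subsection{Schr\"odinger operators and double covers}

Let $\sigma\neq\mathrm{id}$ be an isometric involution of a closed connected
manifold $M$ of dimension $n\ge2$, and let $U$ be a smooth even potential. Denote
by $e_0<e_1^+$ the first two eigenvalues of $H=-\Delta+U$ on even functions, and
by $e_1^-\le e_2^-\le\cdots$ its eigenvalues on odd functions.

\begin{theorem}\label{thm:schr}
For every $m\ge2$,
\[
  e_1^+-e_0\le\frac2{m-1}\sum_{i=1}^m(e_i^--e_0).
\]
For $m=n+1$, equality holds if and only if $M$ is a round sphere, $\sigma$ is the
antipodal map and $U$ is constant.
\end{theorem}

\begin{proof}
The normalized positive ground state $\chi$ of $H$ is even, because it is unique.
The operator $\LL u=-\chi^{-1}(H-e_0)(\chi u)$ is the weighted Laplacian with
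$w=\chi^2$. Let $V$ be spanned by its first $m$ odd eigenfunctions. The
inequality follows from \eqref{eq:intro} and Lemma~\ref{lem:gap}(ii).

If $m=n+1$ and equality holds, Lemma~\ref{lem:round} shows that $M$ is round and
that $\chi$ is constant. Then $U$ is constant, and $X\circ\sigma=-X$ identifies
$\sigma$ with the antipodal map. The converse is read off from the spectrum of
the sphere.
\end{proof}

The \emph{new eigenvalues} of a Riemannian double cover are its Laplace
eigenvalues on functions that are odd under the deck transformation. Taking $U=0$
and $\sigma$ without fixed points, we obtain the following.

\begin{corollary}\label{cor:cover}
Let $N$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let
$\nu_1\le\nu_2\le\cdots$ be the new eigenvalues of a connected double cover of
$N$. Then
\[
  \nu_1+\dots+\nu_m\ge\frac{m-1}2\,\lambda_1(N)\qquad\text{for all }m\ge2 .
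\]
For $m=n+1$, equality holds if and only if $N$ is a real projective space of
constant curvature.
\end{corollary}

\begin{remark}
In particular, a double cover has at most one new eigenvalue below
$\lambda_1(N)/4$.
\end{remark}

\subsection{Convex bodies}

Let $K,K_1,\dots,K_{d-2}$ be origin-symmetric convex bodies in $\R^d$, $d\ge3$,
with smooth boundaries of positive curvature. Let $h,h_1,\dots,h_{d-2}$ be their
support functions on $\Sph^{d-1}$, and write $D^2f=\nabla^2f+fI$ on the sphere.

Define the symmetric tensor field $B$ by requiring that $\tr(BS)$ be the mixed
discriminant of $S,D^2h_1,\dots,D^2h_{d-2}$ for every symmetric $S$. It is
classical that $B$ is positive definite and divergence free; see \cite{SvH} for
the role of this tensor in the theory of mixed volumes. With $s=\tr(B\,D^2h)$,
the operator
\[
  \LL u=\frac{\tr\big(B\,D^2(hu)\big)}{s}-u
  =\frac1{hs}\operatorname{div}\big(h^2B\nabla u\big)
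\]
is therefore a diffusion generator. It is symmetric for the probability measure
proportional to $hs\,\omega_{d-1}$, and it commutes with the antipodal map.

\begin{corollary}
The first positive even eigenvalue of $-\LL$ is at most $2d/(d-1)$. If equality
holds, then $K$ is an ellipsoid.
\end{corollary}

\begin{proof}
The operator $D^2$ annihilates linear functions. Hence the $d$ odd functions
$x_i/h$ are eigenfunctions of $-\LL$ with eigenvalue $1$, and the bound follows
from \eqref{eq:intro} and Lemma~\ref{lem:gap}(ii). In case of equality,
Theorem~\ref{thm:equality} provides an invertible matrix $T$ with
$|Tx|/h(x)=1$. So $h$ is the support function of an ellipsoid.
\end{proof}

The case $K_1=\dots=K_{d-2}=K$ is the theorem of Milman \cite{Mi}.

\subsection{Riemannian case}\label{s:riem}

It remains to prove the theorem announced in the introduction.

\begin{thmmain}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. Assume
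that $\int_Mf^3=0$ for every $f$ in the span of
$\varphi_1,\dots,\varphi_{n+1}$. Then
\[
  \lambda_{n+2}\le\frac2n\,(\lambda_1+\dots+\lambda_{n+1}),
\]
with equality if and only if $M$ is a round sphere. In particular, if
$\lambda_1,\dots,\lambda_{n+2}$ are those of $\Sph^n$, then $M$ is isometric to
$\Sph^n$.
\end{thmmain}

\begin{proof}
Let $V$ be the span of $\varphi_1,\dots,\varphi_{n+1}$. By Lemma~\ref{lem:gap}(i)
and \eqref{eq:intro},
\[
  \lambda_{n+2}\le\Lambda(V)\le\frac2n\,(\lambda_1+\dots+\lambda_{n+1}).
\]
If the two ends are equal, Lemma~\ref{lem:round} shows that $M$ is a round sphere
of curvature $\kappa=\bar\nu/n$. Conversely, a sphere of curvature $\kappa$ has
$\lambda_1=\dots=\lambda_{n+1}=n\kappa$ and $\lambda_{n+2}=2(n+1)\kappa$, so
equality holds. Finally, if $\lambda_1,\dots,\lambda_{n+2}$ are those of
$\Sph^n$, then equality holds with $\kappa=1$.
\end{proof}

\end{document}
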